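\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\U}{\mathcal U}
\newcommand{\Ub}{\overline{\mathcal U}}
\newcommand{\Gr}{\mathcal G}
\newcommand{\cat}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\DU}{\mathcal D^H}
\newcommand{\FF}{\mathcal F}
\newcommand{\unit}{\mathbb I}
\newcommand{\mt}{\mathsf t}
\newcommand{\qd}{\mathsf d}
\newcommand{\chr}{\mathsf c}
\newcommand{\pp}{\mathsf p}
\newcommand{\Gp}{\mathsf G'}
\newcommand{\NN}{\mathsf N}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ang}[1]{\langle #1\rangle}
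\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\qdim}{qdim}

\begin{document}

\title{A Turaev--Walker theorem for non-restricted quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer and Patureau-Mirand used the non-restricted quantum group of a simple Lie
algebra, at a root of unity of odd order, to define a Turaev--Viro-type
invariant of a closed 3-manifold with a link and a flat connection. They showed
that it equals a Kashaev-type state sum. We compute this invariant. It depends
only on the diagonal part of the connection, and it is given by a surgery
formula in terms of re-normalized link invariants. When the order is prime to
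the determinant of the Cartan matrix, it is the product of the
Costantino--Geer--Patureau-Mirand invariants of the manifold and of its mirror
image, with the link colored by the Steinberg module. We also prove that, in
every rank, the Hennings invariant is the Witten--Reshetikhin--Turaev invariant
times $|H_1|^N$, where $N$ is the number of positive roots.
\end{abstract}

\maketitle

\section*{Introduction}

A modular category gives two invariants of a closed 3-manifold: a state sum on a
triangulation, and a sum over the colorings of a surgery link. By a theorem of
Turaev and Walker, the first is the product of the values of the second on the
manifold and on its mirror image \cite{Tu}. Roberts \cite{Ro} found a
skein-theoretic proof, and the Drinfeld center extends the theorem to spherical
fusion categories \cite{TuV}.

In \cite{GP13}, Geer and Patureau-Mirand obtained three invariants from the
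quantum group of a simple Lie algebra $\g$ at a root of unity of odd order $r$,
using modules of quantum dimension zero. Two of them, $TV$ and $\mathsf K$, are
state sums. They depend on a closed 3-manifold $M$, a non-empty link
$L\subset M$ and a representation $\rho$ of $\pi_1(M)$ in the dual Poisson--Lie
group $\Gr$. The third is a re-normalized invariant $\Gp$ of links in $S^3$,
which was extended to a surgery invariant $\NN$ of 3-manifolds in \cite{CGP14}.
It is proved in \cite{GP13} that $TV=\mathsf K$. More recently, Costantino,
Geer, Ha\"ioun and Patureau-Mirand \cite{CGHP} recovered $TV$ from a skein
homotopy quantum field theory. Non-semisimple Heegaard and surgery invariants
have been compared by Chang and Cui \cite{CC} and by Reina for Hopf algebras, and
by Bridges, Cui and Geer for finite chromatic categories (see \cite{BCG}, which
also describes Reina's work). These comparisons concern finite categories without
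grading. They involve neither $\rho$ nor the special weights that the state sum
places on $L$. To our knowledge, no formula for $TV$ in terms of $\Gp$ or $\NN$
was known.

This paper has three main results. First, for all $\g$, $r$, $M$, $L$ and $\rho$
for which the equality $TV=\mathsf K$ is proved in \cite{GP13}, we express this
invariant in terms of $\Gp$ (Theorem~\ref{T:surgery}). The formula involves only
the projection $\bar\rho$ of $\rho$ to the torus of $\Gr$. It shows that
\[
TV(S^3,L)=r^{-\dim\g}\,|\ang L|^2,
\]
where $\ang L$ is the normalized invariant of $L$ colored by the Steinberg
module. For $\mathfrak{sl}_2$ this is a Galois conjugate of the Kashaev
invariant.

Second, when $r$ is prime to the determinant of the Cartan matrix, which is
automatic outside types $A_n$ and $E_6$, the formula factors. We obtain the
Turaev--Walker identity
\[
TV=\mathsf K=\NN(M)\,\NN(\overline M),
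\]
where $L$ is colored by the Steinberg module and the cohomology class is half of
$\bar\rho$ (Theorem~\ref{T:product}).

Third, if moreover $r$ exceeds the Coxeter number, we show that the Hennings
invariant of any closed 3-manifold is $|H_1(M)|^N$ times its
Witten--Reshetikhin--Turaev invariant, where $N$ is the number of positive roots
(Theorem~\ref{T:Hennings}). For $\mathfrak{sl}_2$ this was conjectured by Kerler
and proved by Chen, Kuppum and Srinivasan \cite{CKS}, who predicted that some
power of $|H_1(M)|$ would work in higher rank. Cheong, Doser, Gray and Sawin
\cite{CDGS} proved the higher rank statement for integral homology spheres. As a
consequence we evaluate $TV$ in semisimple terms when $L$ lies in a ball and
$\bar\rho$ is trivial.

The proof of the first two results rests on two facts. The weight attached to an
edge of $L$ is a Kirby color encircled by a Steinberg meridian. Moreover,
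although the category underlying $TV$ is not braided, pairs of modules over the
unrolled quantum group give enough objects of its center to describe surgery.
Section~\ref{S:statements} states the theorems, and Section~\ref{S:algebra}
proves the local identities. Section~\ref{S:Heegaard} turns them into an
invariant of Heegaard diagrams, and Section~\ref{S:proofs} compares this invariant
with $TV$ and with $\NN$. Section~\ref{S:WRT} proves the third result. We do not
treat even roots of unity, manifolds with boundary, or graphs with vertices.

\section{The invariants and the main theorems}\label{S:statements}

In this section we fix notation and state the comparison theorems. The facts
recalled in the first two subsections are from \cite[Section 5]{GP13} and
\cite{GP18}.

\subsection{Quantum groups}

Let $\g$ be a simple complex Lie algebra of rank $n$, with $N$ positive roots,
Cartan matrix $A$ and Weyl group $\mathfrak W$. Let $Q\subset P$ be the root and
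weight lattices and $\varrho$ the half sum of the positive roots. Normalize the
form $\ang{\,,\,}$ so that short roots have square $2$, and let $Q^\vee\supset Q$
be the lattice dual to $P$. Fix an odd integer $r\ge3$, prime to $3$ if $\g=G_2$,
and put $q^x=e^{2\pi ix/r}$. The index of $Q$ in $Q^\vee$ is prime to $r$, so
$Q/rQ=Q^\vee/rQ^\vee$.

The quantum group $\U$ is generated by $X_{\pm i}$ and $K_\gamma$, $\gamma\in P$.
It is free of finite rank over the central Hopf subalgebra generated by the
$K_\gamma^r$ and the powers $X_{\pm\alpha}^r$ of the root vectors. The characters
of this subalgebra form the group $\Gr$. For $g\in\Gr$, let $\U_g$ be the
corresponding quotient of $\U$ and $\D_g$ its category of finite dimensional
modules. The category $\D=\bigoplus_g\D_g$ is pivotal, with pivot
$K_{2\varrho}^{1-r}$. For $g$ in a Zariski open set $\Gr'$, the algebra $\U_g$ is
semisimple and has $r^n$ simple modules, each of dimension $r^N$. We denote the
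set of these by $\irr(g)$.

The characters that kill all $X_{\pm\alpha}^r$ form a torus $T=\h^*/Q^\vee$, which
we write additively. Restriction to the $K^r_\gamma$ is a homomorphism
$\Gr\to T$, $g\mapsto\bar g$. Put $\Ub=\U/(X_{\pm\alpha}^r)$, $\cat_t=\D_t$ and
$\cat=\bigoplus_{t\in T}\cat_t$.

The category $\DU$ of finite dimensional weight modules over the unrolled quantum
group is ribbon. Its objects are $\Ub$-modules graded by weights in $\h^*$, and
forgetting the grading is a pivotal functor $\DU\to\cat$. For any $\eta\in\h^*$ we
write $K_\eta$ for the operator acting on weight $\lambda$ by
$q^{\ang{\eta,\lambda}}$. The braiding is $c=\flip\circ\,\mathcal H\check R$. Here
$\mathcal H$ acts on weights $\lambda,\lambda'$ by $q^{\ang{\lambda,\lambda'}}$,
and
\[
\check R=1+\sum_i(q_i-q_i^{-1})X_i\otimes X_{-i}+\cdots\in\U_+\otimes\U_- .
\]
Conjugation by $\mathcal H$ preserves $\Ub\otimes\Ub$.

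The projective objects of $\D$ carry a modified trace $\mt$, which is cyclic and
compatible with left and right partial traces. It is non-degenerate \cite{GKP}. We
put $\qd(V)=\mt_V(\Id_V)$. For a link in $S^3$ colored by $\DU$, with a projective
color, $\Gp$ is obtained by cutting a projective component and applying $\mt$.

\subsection{Typical modules}

Let $V(\mu)\in\DU$ be the simple module of highest weight $\mu+(r-1)\varrho$, and
let $\St=V(0)$ be the Steinberg module. Call $\mu\in\h^*$, or its class in $T$,
\emph{regular} if $2\ang{\mu,\alpha}\notin\Z$ for all roots $\alpha$. Regular
elements of $T$ lie in $\Gr'$, and $\irr(\mu)=\{V(\mu+k):k\in Q/rQ\}$. Set
\[
D(\mu)=\prod_{\alpha>0}\big(q^{\ang{\mu,\alpha}}-q^{-\ang{\mu,\alpha}}\big)
=\sum_{w\in\mathfrak W}\operatorname{sgn}(w)\,q^{2\ang{w\varrho,\mu}} .
\]
Let $\Phi_Y$ be the natural endomorphism obtained by encircling a strand with a
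positive $0$-framed meridian colored by $Y$. Suppose that each of $\lambda,\mu$ is
regular or zero. Then $V(\mu)$ is projective, $V(\mu)^*\cong V(-\mu)$, and
\begin{equation}\label{E:typical}
\operatorname{tr}_{V(\mu)}(K_{2x})=q^{2\ang{x,\mu}}\frac{D(rx)}{D(x)},\qquad
\qd(\mu):=\qd(V(\mu))=\frac{D(\mu)}{D(r\mu)},\qquad
\Phi_{V(\lambda)}\big|_{V(\mu)}=\frac{q^{2\ang{\lambda,\mu}}}{\qd(\mu)},
\end{equation}
with $\qd(0)=r^{-N}$. The statements for $\St$ follow from the regular case.
Indeed, $\Phi_{V(\lambda)}$ acts on $\St$ by $r^N\ne0$, so $\St$ is a retract of a
projective module, and the Hopf link gives $\qd(0)$.

Every simple object of $\cat_t$ lifts to $\DU$, with weights in any prescribed
coset of $Q$ over $t$. Tensoring their sum with $\St\otimes\St^*$ gives a
projective generator of $\cat_t$ with such a lift. In particular, identities in
$\Ub$ and in its tensor powers can be tested on $\DU$.

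\subsection{The state sum and the surgery invariant}

From now on $M$ is a closed connected oriented 3-manifold, $L\subset M$ is a
non-empty link, and $\rho:\pi_1(M)\to\Gr$ is a homomorphism with projection
$\bar\rho\in H^1(M;T)$. Choose a triangulation in which no edge is a loop and $L$
is a union of edges containing all the vertices. Represent $\rho$ by a cocycle
$\varphi$ with values in $\Gr'$. A state assigns a module
$V_e\in\irr(\varphi(e))$ to each edge $e$. Then \cite[Section 3.4]{GP13}
\begin{equation}\label{E:TV}
TV(M,L,\rho)=\sum_{\text{states}}\ \prod_{e\not\subset L}\qd(V_e)
\prod_{e\subset L}r^{-N-n}\cdot\operatorname{cntr}.
\end{equation}
Here $\operatorname{cntr}$ is the product of the re-normalized evaluations of the
graphs dual to the tetrahedra, contracted along the faces by bases that are dual
for $\mt$. The constant $r^{-N-n}=\dim V/\sum_{V'}(\dim V')^2$ is the weight
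$\mathsf b$ used in \cite{GP13} for quantum groups. The sum is independent of the
choices, and it equals $\mathsf K$ by \cite[Section 3.6]{GP13}.

Suppose that $r$ is prime to $\det A$. The invariant $\NN(M,\Gamma,\omega)$ of
\cite{CGP14} is defined for a $\DU$-colored link $\Gamma$ with a projective color
and a class $\omega\in H^1(M\setminus\Gamma;\h^*/Q)$ whose values on meridians are
the degrees of the colors. Let $Z$ be a surgery link with $m$ components and
signature $\sigma$, on whose meridians $\omega$ takes regular values $g_i$. Color
$Z_i$ by $\sum_{k\in Q/rQ}\qd(g_i+k)V(g_i+k)$. In the normalization of \cite{DGP},
\begin{equation}\label{E:N}
\NN(M,\Gamma,\omega)=r^{-n(m+1)/2}\,\delta^{-\sigma}\,\Gp(Z\cup\Gamma),
\end{equation}
where $\delta\neq0$ is a constant. (The modularity parameter of \cite{DGP} is $r^n$
for our $\qd$, as computed in the proof of Lemma~\ref{L:encircle}(b).) The other
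cases are reduced to this one by local skein relations, which preserve $\NN$. A
bar over a link or a triple denotes the mirror image of its diagram, with the same
colors and degrees.

\subsection{The comparison theorems}

Give $L$ any orientation and framing, and color it by $\St$. Let $J$ be a meridian
of a component of $L$, colored by $V(\eta)$ with $\eta$ regular. Let
$\rho_J\in H^1(M\setminus J;T)$ be the class that equals $\bar\rho$ outside a ball
around $J$ and takes the value $2\eta$ on the meridian of $J$. We also allow
$J=\emptyset$, with $\rho_J=\bar\rho$, and write $|J|\in\{0,1\}$ for the number of
components of $J$. A surgery presentation $Z=Z_1\cup\dots\cup Z_m$ of
$(M,L\cup J)$ is \emph{regular} if the values $t_i$ of $\rho_J$ on the meridians of
the $Z_i$ are regular. One always exists: start with any presentation, slide $J$
once over each $Z_i$, and take $\eta$ generic.

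\begin{theorem}\label{T:surgery}
Let $Z$ be a regular presentation and let $\tilde t_i\in\h^*$ be lifts of the
$t_i$. Then
\begin{equation}\label{E:main}
TV(M,L,\rho)=r^{-n(m+1)-2N|J|}\sum_{k,\gamma}\ \prod_{i=1}^m\qd(\mu_i)\qd(\nu_i)\
\Gp(Z_\mu\cup L\cup J)\ \Gp\big(\overline{Z_\nu\cup L\cup J}\big).
\end{equation}
The sum is over $k\in(Q/rQ)^m$ and $\gamma\in(P/rP)^m$, we have put
\begin{equation}\label{E:munu}
\mu_i=\tfrac12(\tilde t_i+\gamma_i)+k_i,\qquad\nu_i=\tfrac12(\tilde t_i-\gamma_i),
\end{equation}
and $Z_\mu$ denotes $Z$ with $Z_i$ colored by $V(\mu_i)$. In particular, $TV$
depends on $\rho$ only through $\bar\rho$.
\end{theorem}

\begin{remark}\label{R:signs}
Changing the representative of $k_i$ or $\gamma_i$ tensors the colors of $Z_i$ with
one-dimensional modules. This multiplies the summand by the value of a character of
$T$ on $\rho_J(\ell_i)$, where $\ell_i$ is the framing curve of $Z_i$. As
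$\rho_J(\ell_i)=0$, the summand does not depend on the representatives. Hence the
sum is unchanged by taking the mirror image, which exchanges $\mu$ and $\nu$. It is
also unchanged when all $\tilde t_i$ and $\eta$ change sign, because the Chevalley
involution sends $V(\mu)$ to $V(-\mu)$ and has the effect of turning diagrams over.
So in the proof we need not keep track of the orientation of $M$ or of the sign in
Poincar\'e duality.
\end{remark}

Put $\ang L=r^N\Gp(L)$ for $L\subset S^3$. This is the value at $v=q$ of the
normalized $U_v(\g)$-invariant of $L$ for the highest weight $(r-1)\varrho$. That
invariant is a Laurent polynomial with integer coefficients, and the mirror image
acts on it by $v\mapsto v^{-1}$. The empty presentation therefore gives the
following.

\begin{corollary}
For every link $L\subset S^3$ we have $TV(S^3,L)=r^{-\dim\g}|\ang L|^2$.
\end{corollary}

For $\g=\mathfrak{sl}_2$, the number $\ang L$ is, up to a framing factor, the $r$th
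colored Jones polynomial at the primitive $r$th root of unity $q^2$. By \cite{MM}
it is thus a Galois conjugate of the Kashaev invariant.

Let $\C_\xi$ denote the one-dimensional module of weight $\xi$, which exists when
$2\ang{\xi,Q}\subset r\Z$. A \emph{half} of $\bar\rho$ is a pair $(C,\omega)$ of
the following kind. The framed oriented link $C\subset M\setminus L$ is colored by
modules $\C_\xi$ with $\xi\in\frac r2Q^\vee$. The class
$\omega\in H^1(M\setminus C;\h^*/Q)$ is compatible with these colors, and $2\omega$
maps to the restriction of $\bar\rho$. One can take $C=\emptyset$ whenever
$\bar\rho$ is the image of twice a class in $H^1(M;\h^*/Q)$, for example when
$\bar\rho=0$.

\begin{theorem}\label{T:product}
Suppose that $r$ is prime to $\det A$. Then $\bar\rho$ has a half, and for every
half $(C,\omega)$,
\[
TV(M,L,\rho)=\NN(M,L\cup C,\omega)\ \NN\big(\overline{M,L\cup C,\omega}\big).
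\]
\end{theorem}

The two theorems are proved in Section~\ref{S:proofs}.

\section{Kirby colors and central objects}\label{S:algebra}

In this section we prove the local identities. Chromatic maps and red circles were
introduced in \cite{CGPT,CGPV}, and in the graded setting in \cite{CGHP}. We give
short proofs of the version that we use.

\subsection{Chromatic pairs}

Let $G,W\in\cat$, one of them projective. We write
$\Omega(G,W)=\sum_ix_i\otimes y_i$, where $x_i:G\to W$ and $y_i:W\to G$ run over
bases that are dual for $\mt$. By the partial trace property, bending a strand
carries $\Omega(G\otimes Y^*,W)$ to $\Omega(G,W\otimes Y)$. If $W$ has regular
degree $t$, then
\begin{equation}\label{E:id}
\Id_W=\sum_{V\in\irr(t)}\qd(V)\sum_{\Omega(V,W)}x_iy_i .
\end{equation}
For projective $W$ put $\Lambda_W=\sum_{\Omega(\unit,W)}x_iy_i$. This endomorphism
is natural in $W$.

\begin{definition}
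A \emph{chromatic pair} of degree $t$ for $E\in\cat$ consists of a projective
$G\in\cat_t$ and $\chr\in\End(G\otimes E)$ such that, for every $W\in\cat_t$,
\begin{equation}\label{E:chrom}
\sum_{\Omega(G,W)}(x_i\otimes1)\,\chr\,(y_i\otimes1)=\Id_{W\otimes E}.
\end{equation}
\end{definition}

\begin{lemma}\label{L:chrom}
\begin{enumerate}
\item[(a)] If $t$ is regular, then $G=\bigoplus_{V\in\irr(t)}V$ and
$\chr=\bigoplus_V\qd(V)\Id$ form a chromatic pair for every $E$.
\item[(b)] Let $Y$ have degree $y$, and let $(G,\chr)$ be a chromatic pair of degree
$t+y$ for $E$. Then $G\otimes Y^*$ and
$(1\otimes\coev\otimes1)\,\chr\,(1\otimes\ev\otimes1)$ form a chromatic pair of
degree $t$ for $Y\otimes E$.
\item[(c)] A projective $E$ has chromatic pairs of every degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{E:id}. After bending $Y$, the identity required in (b) is
\eqref{E:chrom} for $W\otimes Y$. For (c), choose $Y\neq0$ with $t+y$ regular. Parts
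(a) and (b) give a pair of degree $t$ for $Y\otimes Y^*\otimes E$. The module $E$ is
a retract of this one, and chromatic pairs pass to retracts.
\end{proof}

\subsection{Red circles}

Consider $\cat$-colored graphs on an oriented surface, modulo the relations of the
graphical calculus in discs. We also allow disjoint oriented \emph{red} circles,
each with a degree in $T$. A red circle avoids the coupons. It may cross an edge if
the crossing is labeled by a half-braiding of the color of that edge, so that
morphisms can be slid along the circle. To \emph{make the circle blue}, choose a
place where strands of total color $E$ (possibly none) run along its right side,
and a chromatic pair $(G,\chr)$ for $E$ of the given degree. Then color the circle
by $G$ and insert $\chr$. A red circle of regular degree $t$ thus carries the Kirby
color $\sum_{V\in\irr(t)}\qd(V)V$.

\begin{lemma}\label{L:red}
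\begin{enumerate}
\item[(a)] The result does not depend on the place or on the pair. It is unchanged
when the orientation and the degree of the circle are both reversed.
\item[(b)] Let an edge of degree $y$ run parallel to a red circle of degree $t$, on
its right. Suppose that the strands beyond this edge have a chromatic pair of degree
$t+y$. Then the edge can be slid over the circle, whose degree becomes $t+y$.
\item[(c)] A red circle of degree $0$ on which $\Lambda$ is inserted can be erased.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(G,\chr)$ and $(G',\chr')$ be two choices. Make the circle blue with the
first. At the second place, expand the identity by \eqref{E:chrom} for $(G',\chr')$
and $W=G$. Slide the $x_i$ and $y_i$ along the circle until they reach $\chr$. There
they remove $\chr$, by \eqref{E:chrom} for $(G,\chr)$ and $W=G'$. What remains is
the second choice. The argument also applies when one of the pairs is placed on the
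left side. A half turn exchanges left and right pairs and changes $t$ to $-t$, which
gives the last statement.

(b) Make the circle blue with the pair of Lemma~\ref{L:chrom}(b). The result is the
graph after the slide, made blue with $(G,\chr)$.

(c) Slide the two ends created by $\Lambda_G$ to $\chr$, and use \eqref{E:chrom}
with $W=\unit$.
\end{proof}

\subsection{Objects of the center}

\begin{lemma}\label{L:center}
Let $V,V'\in\DU$, and suppose that every weight of $V$ is congruent modulo $P$ to
every weight of $V'$. Then the maps
\[
\sigma_W=(c_{V,W}\otimes1)(1\otimes c_{W,V'}^{-1}):
V\otimes V'\otimes W\to W\otimes V\otimes V',\qquad W\in\DU,
\]
extend to a half-braiding on $\cat$.
\end{lemma}

\begin{proof}
Up to a permutation of the factors, $\sigma_W$ is
$\mathcal H_{13}\check R_{13}\check R_{32}^{-1}\mathcal H_{23}^{-1}$. This is the
product of an element of $\Ub^{\otimes3}$ with
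$\mathcal H_{13}\mathcal H_{23}^{-1}$. On vectors of $V$ and $V'$ of weights
$\lambda$ and $\lambda'$, the last operator acts on $W$ by
$K_{\lambda-\lambda'}\in\Ub$. So $\sigma$ is given by an element of
$\End(V\otimes V')\otimes\Ub$. The axioms of a half-braiding are identities for this
element, and they hold on $\DU$.
\end{proof}

We denote this central object by $V\boxtimes V'$. Color a framed oriented tangle by
objects $V_a\boxtimes V'_a$, and evaluate each crossing with the half-braiding of
the upper strand. Then every $V$-strand passes over every $V'$-strand. So the
diagram separates into \emph{two layers}: the tangle colored by the $V_a$, and its
mirror image colored by the $V'_a$.

The object that will color $L$ is $X_0=\St\boxtimes\St^*$. We shall need its
endomorphism $\pp=\coev\circ\ev$, which is not central. It satisfies
$\mt(\pp)=r^{-N}$ and $\Lambda_{X_0}=r^N\pp$.

\subsection{Encircling by a Kirby color}

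Let $W\in\DU$ be projective with weights in $Q$. For regular $\eta$ put
\[
a(\eta)=\qd(\eta)\,\Phi_{V(\eta)}\big|_W,\qquad
\kappa_\eta=\sum_{k\in Q/rQ}a(\eta+k).
\]
Let $\gamma\in P$. The module $\C_{r\gamma/2}$ has quantum dimension $1$, since $r$
is odd, and it has trivial double braiding with $W$. Also
$\qd(\eta+r\gamma/2)=\qd(\eta)$. Hence $a$ is periodic modulo $\frac r2P$.

\begin{lemma}\label{L:encircle}
\begin{enumerate}
\item[(a)] The image of $\kappa_\eta$ is killed by all $X_{\pm i}$, and
$\kappa_{\eta+\eta'}=K_{2\eta'}\kappa_\eta$ if $\eta+\eta'$ is regular.
\item[(b)] For $W=\St\otimes\St^*$ we have $\kappa_\eta=r^{n+N}\pp$.
\item[(c)] We have $\sum_{\gamma\in P/rP}a(\eta+\gamma/2)=r^nK_{2\eta}\Lambda_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two crossings of a meridian with $W$ are the half-braidings of
$W\boxtimes\unit$ and $\unit\boxtimes W$. So $\kappa_\eta$ is given by a red circle
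of degree $\eta$. Sliding over it a module $Y\in\DU$ with weights in $\eta'+Q$ gives
\begin{equation}\label{E:slide}
c_{Y,W}c_{W,Y}\,(\kappa_\eta\otimes1)=\kappa_{\eta+\eta'}\otimes1 .
\end{equation}
Take $Y=\St$ and $\eta'=0$, and let $w$ be a vector of weight $\xi$ in the image of
$\kappa_\eta$. Then $c_{W,Y}(w\otimes y)=c_{Y,W}^{-1}(w\otimes y)$ for all $y$. The
left side can only raise the weight of $w$, and the right side can only lower it.
The components in which this weight is $\xi\pm\alpha_i$ give
$X_{\pm i}w\otimes X_{\mp i}y=0$. As $X_{\mp i}\ne0$ on $\St$, we get
$X_{\pm i}w=0$. Thus $w$ spans a copy of $\C_\xi$. For general $Y$ the double
braiding acts on $w\otimes Y$ by $q^{2\ang{\xi,\eta'}}$, and \eqref{E:slide} gives
the second claim.

(b) If $\C_\xi$ embeds in $\St\otimes\St^*$, then $\C_\xi\otimes\St\cong\St$, so
$\xi=0$. Hence $\kappa_\eta$ is a multiple of $\pp$. To compute its trace, cut the
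resulting chain of three circles at the middle one. By \eqref{E:typical},
\[
\mt(\kappa_\eta)=\sum_k\qd(\eta+k)^2\,\qd(\eta+k)^{-2}=r^n .
\]

(c) By periodicity and (a), the left side equals
\[
r^{-n}\sum_\gamma\kappa_{\eta+\gamma/2}
=\Big(r^{-n}\sum_{\gamma\in P/rP}K_\gamma\Big)\kappa_\eta .
\]
Its image therefore consists of $\Ub$-invariant vectors. The weights of
$V(\eta+\gamma/2)$ lie in $\eta+\frac12P$. So, as in the proof of
Lemma~\ref{L:center}, the left side is $K_{2\eta}$ times the action of an element of
$\U_0$ that does not depend on $W$. Taking $W$ faithful, we see that this element is
a left cointegral of the finite dimensional Hopf algebra $\U_0$. The natural
endomorphism $\Lambda$ is also given by an element of $\U_0$, and it too has
invariant image. By uniqueness of cointegrals the two are proportional. Part (b)
shows that the ratio is $r^n$.
\end{proof}

The next lemma is the algebraic form of surgery. Let $t$ be regular with lift
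$\tilde t$, and let $(\mu,\nu)$ run over the pairs \eqref{E:munu} for a single
component. Both $\mu$ and $\nu$ are regular, $\mu-\nu\in P$, and
$X=V(\mu)\boxtimes V(\nu)$ has degree $t$.

\begin{lemma}\label{L:surgery}
For $V\in\irr(t)$ and projective $W\in\cat_0$,
\[
\sum_{(\mu,\nu)}\qd(\mu)\qd(\nu)\sum_{\Omega(V,X)}
(1_W\otimes y_i)\,\sigma_W\,(x_i\otimes1_W)
=r^n\,\flip\circ\,(1_V\otimes\Lambda_W).
\]
\end{lemma}

The right side is a planar diagram: the $W$-strand is cut by $\Lambda_W$, and the
$V$-strand goes through the gap.

\begin{proof}
Both sides are natural in $W$, so we may assume that $W$ lifts to $\DU$ with weights
in $Q$. Then $c_{Y,W}$ is defined and natural for all $Y\in\cat$, being the inverse
half-braiding of $\unit\boxtimes W$.

Fix $\gamma$, and hence $\nu$. Bending the $V(\nu)$-strand turns $x_i$ and $y_i$
into dual bases of the morphisms between $V\otimes V(\nu)^*$ and $V(\mu)$. Slide one
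of them through $c_{V(\mu),W}$. As $k$ varies, $V(\mu)$ runs over $\irr(t-\nu)$, so
by \eqref{E:id} these morphisms add up to the identity of $V\otimes V(\nu)^*$. We
are left with $V$ passing over $W$, and a negative meridian of $W$ colored by
$V(\nu)$. The sum over $k$ is therefore $c_{V,W}\,(1_V\otimes a(-\nu))$.

By Lemma~\ref{L:encircle}(c), the sum over $\gamma$ is now
$r^nc_{V,W}\,(1_V\otimes K_{-\tilde t}\Lambda_W)$. The image of $\Lambda_W$ is
spanned by invariant vectors $w$ of weights $\xi\in rQ^\vee\cap Q=rQ$. On
$V\otimes w$, the map $c_{V,W}$ is the flip composed with the action of $K_\xi$ on
$V$. This action is the scalar $q^{\ang{\tilde t,\xi}}$, which cancels
$K_{-\tilde t}$.
\end{proof}

\section{An invariant of Heegaard diagrams}\label{S:Heegaard}

In this section we define an invariant of links colored by central objects. It is a
graded variant of the invariant of \cite{BCG}. Since $\mt(\Id_{X_0})=0$, we insert
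the coupon $\pp$ at a base point.

\subsection{Graphs on handlebodies}

We use \cite[Theorem 2.1]{CGPT}. Let $H$ be a disjoint union of handlebodies, and
consider graphs on $\partial H$ that meet each component and whose edges have
projective colors. There is a diffeomorphism invariant $F'$ of such graphs with the
following properties. It is multiplicative under disjoint union. On a ball, it is
obtained by cutting an edge and applying $\mt$. It is unchanged when $H$ is cut along
a disc whose boundary crosses strands of total color $E$, the cut ends being closed
by $\Omega(\unit,E)$. These properties show that $F'$ respects any local relation,
provided that some edge extends outside the disc in which it takes place.

\subsection{Decorated manifolds}

A \emph{decorated manifold} is a triple $(M,\Gamma,\omega)$ of the following kind.
The framed oriented link $\Gamma$ is colored by homogeneous projective objects of
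the form $V\boxtimes V'$, and it has a base point on a component colored by $X_0$.
The class $\omega\in H_2(M,\Gamma;T)\cong H^1(M\setminus\Gamma;T)$ has boundary
$\sum_a\deg(\Gamma_a)\Gamma_a$.

Choose a Heegaard splitting $M=H\cup_\Sigma H'$ and a complete system of meridian
discs $D_j$ of $H'$, with boundaries $\beta_j$. Isotope $\Gamma$ into a collar of
$\Sigma$ in $H$, so that it touches $\Sigma$ only at the base point, and project it
to $\Sigma$. We say that a strand is \emph{over} another if it lies deeper in $H$.
Evaluate each crossing with the half-braiding of the upper strand, and put the coupon
$\pp$ at the base point. Make the $\beta_j$ red circles lying under $\Gamma$. Their
degrees $g_j$ are defined by requiring that $\omega$ map to $-\sum g_j[D_j]$ in
$H_2(M,H;T)$. Let $\FF(M,\Gamma,\omega)$ be the value of $F'$ on this diagram.

An arc colored by a central object can be moved over any part of a diagram. So a
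projective strand colored by $X_0$ can be brought next to any point. Hence all red
circles can be made blue, and Lemma~\ref{L:red} applies to them without restriction.
One red circle can be slid over another by first making it blue.

\begin{proposition}\label{P:invariant}
The number $\FF(M,\Gamma,\omega)$ does not depend on the diagram.
\end{proposition}

\begin{proof}
Remove from $M$ a small ball in $H'$ that touches $\Sigma$ at the base point. Apply
the Reidemeister--Singer theorem relative to the boundary of this ball, and put an
isotopy of $\Gamma$ in general position with respect to the spine of $H$ and the
cocores of the $D_j$. We find that two diagrams are related by the following moves.

\emph{Isotopies and framed Reidemeister moves.} In these, strands of $\Gamma$ may
pass over $\pp$, but nothing passes under $\pp$. They preserve $F'$ by naturality of
the half-braidings and, for the framing move, by the description in two layers.

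\emph{Slides of a strand of $\Gamma$, or of a curve $\beta_i$, over $\beta_j$.}
These preserve $F'$ by Lemma~\ref{L:red}(b). The change of $g_j$ in that lemma is
the one prescribed by $\omega$.

\emph{Passage of a strand of $\Gamma$ through the spine of $H$.} This replaces the
strand by its band sum with the boundary of a meridian disc of $H$, lying over
everything else. Cut $H$ along a parallel disc. The new loop then surrounds one of
the two new coupons, and it can be pulled back over that coupon.

\emph{Stabilization.} This adds a handle to $H$, and a red circle of degree $0$ that
runs over it once. Cut the handle and use \eqref{E:chrom} with $W=\unit$, as in
Lemma~\ref{L:red}(c).
\end{proof}

In $S^3$ the class $\omega$ is determined by $\Gamma$. Let $\Gamma'$ and $\Gamma''$
be the link $\Gamma$ colored by the first and by the second factors of its colors.
In a diagram of genus zero, the tangle obtained by cutting at $\pp$ acts on $X_0$ by
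the product of the scalars of its two layers. As $\mt(\pp)=\qd(\St)=r^{-N}$, we get
\begin{equation}\label{E:sphere}
\FF(S^3,\Gamma)=r^N\,\Gp(\Gamma')\,\Gp\big(\overline{\Gamma''}\big).
\end{equation}

\subsection{Surgery}

\begin{proposition}\label{P:surgery}
Let $(M,\Gamma,\omega)$ be presented by surgery on $Z\subset S^3\setminus\Gamma$, and
suppose that $\omega$ takes regular values $t_1,\dots,t_m$ on the meridians of $Z$.
Then
\[
\FF(M,\Gamma,\omega)=r^{-nm}\sum_{k,\gamma}\ \prod_i\qd(\mu_i)\qd(\nu_i)\
\FF(S^3,Z\cup\Gamma),
\]
where $Z_i$ is colored by $V(\mu_i)\boxtimes V(\nu_i)$, with $\mu_i,\nu_i$ as in
\eqref{E:munu}.
\end{proposition}

\begin{proof}
Adding tunnels to $Z$, we find a Heegaard splitting $S^3=H\cup H'$ in which $H'$ is a
boundary connected sum of solid tori, the first $m$ of which are neighborhoods of
the $Z_i$. Let $\beta_j$ be their meridians, and let $\ell_i\subset\Sigma$ be the
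framing curves of the $Z_i$. Then $\ell_i$ meets $\beta_i$ once and is disjoint from
the other curves. Replacing $\beta_i$ by $\ell_i$ for $i\le m$ gives a diagram of
$M$, in which $\ell_i$ is red of degree $t_i$.

On the other hand, push $Z_i$ to $\ell_i$. This gives a diagram of
$(S^3,Z\cup\Gamma)$ in which $\ell_i$ is colored by $X=V(\mu_i)\boxtimes V(\nu_i)$.
It lies under $\Gamma$ and passes once over the red circle $\beta_i$. The degree of
$\beta_i$ is $0$, because $\omega$ vanishes on a framing curve. The degrees of the
$\beta_j$ with $j>m$ are the same in both diagrams.

In the second diagram, make $\beta_i$ blue and apply \eqref{E:id} to $X$. Slide the
morphisms along $\ell_i$ to the two sides of its crossing with $\beta_i$, and sum
over $(\mu_i,\nu_i)$ with weights $\qd(\mu_i)\qd(\nu_i)$. By Lemma~\ref{L:surgery},
the result is $r^n$ times a diagram in which $\ell_i$ has the Kirby color of degree
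$t_i$ and $\Lambda$ is inserted on $\beta_i$. Erase $\beta_i$ by
Lemma~\ref{L:red}(c). Doing this for each $i$ gives $r^{nm}$ times the first diagram.
\end{proof}

\section{Proofs of Theorems \ref{T:surgery} and \ref{T:product}}\label{S:proofs}

In this section we identify $TV$ with $\FF$ and deduce the two theorems.

\subsection{Reduction to the torus}

\begin{proposition}\label{P:torus}
We have $TV(M,L,\rho)=TV(M,L,\bar\rho)$.
\end{proposition}

\begin{proof}
The formulas for the coproduct show that, for $s\in T$ and $g\in\Gr$,
\[
(sgs^{-1})(X_{\pm\alpha}^r)=s(K_\alpha^r)^{-1}\,g(X_{\pm\alpha}^r).
\]
Choose $s_u\in T$ with $s_u(K^r_{\alpha_i})=u^{-1}$ for all simple roots. Then
$s_ugs_u^{-1}\to\bar g$ as $u\to0$.

Let $\varphi$ be a cocycle representing $\rho$. No edge is a loop, so after a generic
$T$-valued gauge transformation all values of $\bar\varphi$ are regular. For small
$u$, the cocycle $s_u\varphi s_u^{-1}$ then takes its values in $\Gr'$, and it
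computes $TV(M,L,\rho)$. It remains to show that \eqref{E:TV} is a continuous
function of the cocycle near $\bar\varphi$.

The algebras $\U_g$, $g\in\Gr'$, form a holomorphic family of semisimple algebras.
Locally, their simple modules $V_g$ can therefore be chosen to depend continuously on
$g$, and the multiplicity spaces form vector bundles. Each tetrahedral evaluation,
and each pairing along a face, is a modified dimension times a continuous function.
So it suffices to show that $\qd(V_g)$, which is never zero, is continuous.

Fix $g_0\in\Gr'$ such that $g^{-1}g_0\in\Gr'$ near the given point, and choose a
continuous family $W_g\in\irr(g^{-1}g_0)$. Then $V_g\otimes W_g$ is a continuous
family of modules over the fixed algebra $\U_{g_0}$. Let $e_g\neq0$ be its projection
onto an isotypic component. The multiplicity of this component is locally constant,
so $\mt(e_g)$ is a nonzero constant. It also equals $\qd(V_g)$ times the scalar given
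by the partial trace of $e_g$ over $W_g$, and this scalar is continuous.
\end{proof}

\subsection{The state sum as a Heegaard evaluation}

\begin{proposition}\label{P:TVF}
Color $L$ by $X_0$. Then $TV(M,L,\bar\rho)=r^{-N-n}\FF(M,L,\bar\rho)$.
\end{proposition}

\begin{proof}
Use a $T$-valued cocycle $\varphi$ with regular values. Let $v$ be the number of
vertices of the triangulation, which is also the number of edges in $L$. Let $H'$ be
a regular neighborhood of the $1$-skeleton and $H$ the closure of its complement.
Each edge $e$ has a meridian $\beta_e\subset\Sigma=\partial H$. Given a state, color
$\beta_e$ by $V_e$. Cutting $H$ along the faces of the triangulation leaves one
tetrahedral graph for each tetrahedron. So the value of $F'$ on these curves is the
factor $\operatorname{cntr}$ in \eqref{E:TV}.

By \eqref{E:typical}, a meridian colored by $\St$ acts on $V_e$ by $\qd(V_e)^{-1}$.
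Hence $TV$ is $r^{-(N+n)v}$ times the value of $F'$ on the following diagram: each
$\beta_e$ is red of degree $\varphi(e)$, and it carries a small Steinberg meridian
when $e\subset L$.

The complement of the $\beta_e$ has one planar region for each vertex. Draw on
$\Sigma$ a parallel copy of $L$ that passes once over each $\beta_e$ with
$e\subset L$. Color it by $X_0$, and put one coupon $\pp$ on it in each region. Since
$\pp$ factors through $\unit$, this curve falls apart into short arcs closed at both
ends. In each arc, $\St$ passes over $\beta_e$ and $\St^*$ passes under it. These
arcs are therefore exactly the Steinberg meridians.

We now remove all the coupons but one. Choose a spanning tree of the $1$-skeleton,
rooted at the region of the base point. Take a leaf other than the root, and let $e$
be its edge in the tree. Slide $\beta_e$ over the other boundary circles of the
region of this leaf. It becomes a small circle around the coupon $\pp$ of that
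region. The slides change only the degrees of edges outside the tree, and they
preserve the homology class defined by the degrees.

Written in $\DU$, the coupon $\pp$ is a cap below a cup. The small circle passes
under the two $\St$-legs and over the two $\St^*$-legs. Rotating it by a quarter turn
about the vertical axis makes it a meridian of the two horizontal arcs. Its degree is
regular, so the circle and the coupon together form the morphism of
Lemma~\ref{L:encircle}(b), turned sideways. This is $r^{N+n}\Id_{X_0}$.

Thus $\beta_e$ and one coupon disappear, at the cost of a factor $r^{N+n}$, and two
regions merge. After $v-1$ such steps we have a diagram of the decorated manifold
$(M,L,\bar\rho)$. The total factor is $r^{-(N+n)v}r^{(N+n)(v-1)}=r^{-N-n}$.
\end{proof}

\subsection{The surgery formula and its factorization}

\begin{proof}[Proof of Theorem \ref{T:surgery}]
Color $J$ by $V(\eta)\boxtimes V(\eta)$, which has degree $2\eta$. By
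\eqref{E:typical}, this meridian acts by $r^N$ on each layer of $X_0$. Hence
\[
\FF(M,L\cup J,\rho_J)=r^{2N|J|}\,\FF(M,L,\bar\rho).
\]
Combine Propositions~\ref{P:torus} and~\ref{P:TVF} with Proposition~\ref{P:surgery}
and \eqref{E:sphere}. The constant is $r^{-N-n}\,r^{-2N|J|}\,r^{-nm}\,r^N$, as in
\eqref{E:main}. The framing of $L$ plays no role, since the twists of the two layers
cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:product}]
Take any surgery presentation of $M$, with linking matrix $B$, and lift the values of
$\bar\rho$ on the meridians to $\tilde t_i\in\h^*$. Then $(B\tilde t)_i\in Q^\vee$.
Since $r$ is prime to the order of $\frac12Q^\vee/Q$, there are
$\xi_i\in\frac r2Q^\vee$ with $\xi_i+\frac12(B\tilde t)_i\in Q$. Let $C$ consist of
one meridian of each surgery component, colored by $\C_{\xi_i}$. Let $\omega$ take
the values $\tilde t_i/2$ on the meridians of the surgery link and $\xi_i$ on those of
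$C$. This is a half of $\bar\rho$.

Now let $(C,\omega)$ be any half. Add a meridian $J$ of $L$ colored by $V(\eta)$,
and modify $\omega$ near $J$ accordingly. This multiplies each of the two invariants
$\NN$ by $r^N$. Choose a surgery presentation of $(M,L\cup J\cup C)$ that is regular
for $\rho_J$. Let $g_i\in\h^*$ lift the values of the modified class on the meridians
of $Z$, and use $\tilde t_i=2g_i$ in \eqref{E:main}.

Adding $C$ to both links in \eqref{E:main} does not change any summand. Indeed, a
component $C_a$ colored by $\C_\xi$ contributes
\[
\prod_i q^{2\operatorname{lk}(C_a,Z_i)\ang{\xi,\mu_i-\nu_i}}=1,
\]
because $2\xi\in rQ^\vee$ and $\mu_i-\nu_i\in P$. Its framing and its linking with
the remaining components contribute inverse factors to the two links, and
$\qdim(\C_\xi)^2=1$.

Since $r$ is prime to $2\det A$, the map $k'\mapsto-2k'$ is a bijection from $Q/rQ$
to $P/rP$. Put $\gamma_i=-2k'_i$. Then $\nu_i=g_i+k'_i$ and $\mu_i=g_i+k_i-k'_i$ run
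independently over $g_i+Q/rQ$. So the sum in \eqref{E:main} is the product of the two
evaluations of $\Gp$ that occur in \eqref{E:N}. The factors $\delta^{\mp\sigma}$
cancel, and the remaining constants multiply to $r^{-n(m+1)}$.
\end{proof}

\section{Comparison with the Witten--Reshetikhin--Turaev invariant}\label{S:WRT}

In this section $r$ is prime to $\det A$ and larger than the Coxeter number. Then
$D(\varrho)\ne0$, and $\U_0$ is the small quantum group, a factorizable ribbon Hopf
algebra. We set $|H_1(M)|=0$ when $H_1(M;\Z)$ is infinite.

\subsection{The integral as a limit of Kirby colors}

Put $\qtr_V(x)=\operatorname{tr}_V(K_{2\varrho}^{r-1}x)$. For regular $t$ and
$x\in\Ub$, let
\[
\textstyle\int_t(x)=\sum_{V\in\irr(t)}\qd(V)\qtr_V(x).
\]
The following lemma is a form of the relation between modified traces and integrals
found in \cite{BBG,Ha}.

\begin{lemma}\label{L:integral}
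For each $x$, the function $t\mapsto\int_t(x)$ extends holomorphically to $T$. The
form $\int_0$ is a nonzero right integral on $\U_0$.
\end{lemma}

\begin{proof}
Let $Y$ have degree $y$, with $t$ and $t+y$ regular. Expand the action of $x$ on
$V\otimes Y$ by \eqref{E:id}, so that $x$ acts on modules $V'\in\irr(t+y)$. Take the
left partial trace over $V$, and sum over $V\in\irr(t)$ with weights $\qd(V)$. After
bending $Y$, the dual bases add up to the identity of $V'\otimes Y^*$. We obtain
\[
\textstyle\big(\int_t\otimes\Id\big)\Delta(x)\big|_Y=\int_{t+y}(x)\,\Id_Y .
\]
The left side is holomorphic for regular $t$, and $y$ is arbitrary. This gives the
extension. By continuity, $\int_t$ factors through $\U_t$ and the identity holds for
all $t$. For $t=y=0$ it says that $\int_0$ is a right integral. For $t=0$ and $y$
regular it shows that $\int_0\neq0$.
\end{proof}

By continuity, $x\mapsto\int_t(K_{2\varrho}^{1-r}x)$ is a trace on $\U_t$ for every
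$t$. A form with this property can replace a quantum trace when one closes a
component of a tangle, and closing all components but one in this way gives a central
element \cite{He,KR}.

\subsection{The Hennings invariant in arbitrary rank}

Let $\mathcal A$ be the set of dominant $\lambda\in Q$ such that
$\ang{\lambda+\varrho,\alpha^\vee}<r$ for all roots $\alpha$. For
$\lambda\in\mathcal A$, the simple module $L_\lambda$ of highest weight $\lambda$ is a
Weyl module, of quantum dimension $D(\lambda+\varrho)/D(\varrho)$. Put
$\mathsf w=\sum_{\lambda\in\mathcal A}\qdim(L_\lambda)\qtr_{L_\lambda}$.

Apply $\int_0$, or $\mathsf w$, to every component of the universal invariant of a
surgery link of $M$. Divide by the value of the $(\pm1)$-framed unknot once for each
eigenvalue of sign $\pm$ of the linking matrix. With $\int_0$ this gives the Hennings
invariant $\psi(M)$ \cite{He}. With $\mathsf w$ it gives the projective
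Witten--Reshetikhin--Turaev invariant $\tau(M)$ \cite{Le}.

\begin{theorem}\label{T:Hennings}
For every closed connected oriented 3-manifold, $\psi(M)=|H_1(M)|^N\,\tau(M)$.
\end{theorem}

As in \cite{CKS}, we exchange $\int_0$ for $\mathsf w$ one component at a time. A
limit in the colors was used for $\mathfrak{sl}_2$ and surgery on knots in
\cite{CGP15}. Here we deform the degrees of the other components as well. This avoids
both the structure of the center of $\U_0$ and the reduction to algebraically split
links.

\begin{proof}
Let $Z$ be a surgery link with $m$ components and linking matrix $B$. Put
$B^{(j)}=(B_{ab})_{a,b\ge j}$ and $\det B^{(m+1)}=1$. Suppose first that
$\det B\ne0$. After handle slides we may assume that all $\det B^{(j)}$ are nonzero.
Let $I_j$ be the evaluation of $Z$ with $\mathsf w$ on the components $a<j$ and
$\int_0$ on the others. We claim that
\begin{equation}\label{E:step}
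I_j=(-f)^ND(\varrho)\,I_{j+1},\qquad f=\det B^{(j)}/\det B^{(j+1)}.
\end{equation}

Write $Z$ as the closure of a string link. Moving all factors $\mathcal H$ to one
end, we see that its universal invariant acts on vectors of weights $\lambda_a$ by
the scalar $q^{\sum_{a,b}B_{ab}\ang{\lambda_a,\lambda_b}}$, followed by a fixed
element of $\Ub^{\otimes m}$. For $\epsilon\in\h^*$, put $g_j=\epsilon$ and $g_a=0$
for $a<j$. Define the $g_a$ with $a>j$ by the equations $(Bg)_a=0$, $a>j$. Then
$(Bg)_j=f\epsilon$. For $\lambda_a=g_a+k_a$ with $k_a\in Q$, the scalar above equals
\[
q^{\sum B_{ab}\ang{g_a,g_b}}\ \prod_aq^{2\ang{(Bg)_a,k_a}}\
q^{\sum B_{ab}\ang{k_a,k_b}} .
\]
For $a>j$ it is periodic in $k_a$ modulo $rQ$. So in the $a$th factor it is an
element of $\U_{g_a}$, and we can close this component with $\int_{g_a}$. Close the
components $a<j$ with $\mathsf w$. What remains is an operator on modules with weights
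in $\epsilon+Q$ that commutes with $\Ub$. It has the form
\[
z_\epsilon=y_\epsilon\,K_{2f\epsilon},\qquad y_\epsilon\in\U_\epsilon .
\]
By Lemma~\ref{L:integral}, $y_\epsilon$ depends continuously on $\epsilon$. The
element $y_0$ is central, $I_j=\int_0(y_0)$ and $I_{j+1}=\mathsf w(y_0)$.

Let $z(\epsilon+k)$ be the eigenvalue of $z_\epsilon$ on a highest weight vector of
weight $\epsilon+k+(r-1)\varrho$. It is continuous in $\epsilon$. For regular
$\epsilon$, put $x=(r-1)\varrho-f\epsilon$. Then \eqref{E:typical} gives
\[
\int_\epsilon(y_\epsilon)=\sum_{k\in Q/rQ}\frac{D(\epsilon+k)}{D(r\epsilon)}\,
z(\epsilon+k)\,q^{2\ang{x,\epsilon+k}}\,\frac{D(-rf\epsilon)}{D(x)} .
\]
As $\epsilon\to0$, we have $D(-rf\epsilon)/D(r\epsilon)\to(-f)^N$ and
$D(x)\to(-1)^ND(\varrho)\neq0$. Hence
\[
I_j=\frac{f^N}{D(\varrho)}\sum_{k\in Q/rQ}D(k)\,q^{-2\ang{\varrho,k}}\,z(k).
\]

The function $z$ on $Q/rQ$ is $\mathfrak W$-invariant. To see this, let $v_k$
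generate the Verma module of $\U_0$ of highest weight $k+(r-1)\varrho$, and let
$0\le b<r$ be congruent to $\ang{k,\alpha_i^\vee}$. Then $X_{-i}^bv_k$ is a nonzero
highest weight vector of weight $s_ik+(r-1)\varrho$ modulo $rQ$, and $y_0$ is central.
Averaging over $\mathfrak W$ now gives
\[
I_j=\frac{(-f)^N}{|\mathfrak W|\,D(\varrho)}\sum_{k\in Q/rQ}D(k)^2z(k).
\]
The alcove is a fundamental domain for $\mathfrak W\ltimes rQ$. So the $k$ with
$D(k)\neq0$ form free $\mathfrak W$-orbits, represented by $k=\lambda-(r-1)\varrho$
with $\lambda\in\mathcal A$. For such $k$ we have $D(k)=D(\varrho)\qdim(L_\lambda)$,
and $y_0$ acts on $L_\lambda$ by $z(k)$. This proves \eqref{E:step}.

Multiplying the equations \eqref{E:step}, we get
$I_1=\big((-1)^ND(\varrho)\big)^m(\det B)^NI_{m+1}$. The same formula applies to the
$(\pm1)$-framed unknots. After normalization we obtain
$\psi(M)=|\det B|^N\tau(M)$.

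Finally, if $\det B=0$, use handle slides to make the first row of $B$ zero. The
computation above applies with $j=1$, $f=0$ and $g_a=0$ for $a>1$. It gives $I_1=0$.
\end{proof}

\subsection{Links in a ball}

\begin{corollary}
If $L$ is contained in a ball in $M$ and $\bar\rho=0$, then
\[
TV(M,L,\rho)=\mathsf K(M,L,\rho)
=r^{-\dim\g}\,|\ang L|^2\,|H_1(M)|^{2N}\,|\tau(M)|^2 .
\]
\end{corollary}

\begin{proof}
By \cite{DGP}, the invariant $\NN$ with zero cohomology class equals the
re-normalized Hennings invariant of $\U_0$. For a link in a ball, the latter is
$r^{-n/2}\Gp(L)\psi(M)$. Apply Theorems~\ref{T:product} and~\ref{T:Hennings}, and
recall that $\tau(\overline M)$ is the complex conjugate of $\tau(M)$.
\end{proof}

\end{document}
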